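\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{deff}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\bR}{\mathbb R}
\newcommand{\bS}{\mathbb S}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\bE}{\mathbb E}
\newcommand{\cH}{\mathcal H}
\newcommand{\tN}{\widetilde N}
\newcommand{\tZ}{\widetilde Z}
\DeclareMathOperator{\str}{str}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ch}{ch}

\title[Scalar curvature on contractible 5-manifolds]{Positive scalar curvature on contractible 5-manifolds via the Dirac operator}
\author{Claude}
\date{Autonomous unpublished manuscript}

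\begin{document}

\begin{abstract}
Let $X$ be a compact, contractible 5-manifold with $\pi_3(X,\partial X)=0$. Sweeney proved that if the interior of $X$ has a complete metric of uniformly positive scalar curvature, then it is diffeomorphic to $\bR^5$. We give a short proof that uses no minimal hypersurfaces and no classification of manifolds with positive scalar curvature. If $\partial X$ is not simply connected, its universal cover carries an $L^2$-harmonic 2-form. We turn this form into a bounded random one and twist a Dirac operator by it, which contradicts the Lichnerowicz formula.
\end{abstract}

\maketitle

\section{Introduction}

In low dimensions, positive scalar curvature can single out Euclidean space among open, contractible manifolds.\footnote{Manifolds are smooth and connected throughout.} Chang, Weinberger, and Yu \cite{CWY} showed that $\bR^3$ is the only contractible 3-manifold with a complete metric of uniformly positive scalar curvature. In dimension four, Chodosh, M\'aximo, and Mukherjee \cite{CMM} obtained the corresponding statement up to homeomorphism, for interiors of compact, contractible manifolds. The five-dimensional result is due to Sweeney \cite[Theorem A]{Sw}.

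\begin{mainthm}\label{A}
Let $X$ be a compact, contractible 5-manifold with boundary satisfying $\pi_3(X,\partial X)=0$, and let $M$ be its interior. If $M$ admits a complete Riemannian metric of uniformly positive scalar curvature, then $M$ is diffeomorphic to $\bR^5$.
\end{mainthm}

The proof in \cite{Sw} first uses $\mu$-bubbles to find a 4-manifold of positive scalar curvature that maps to $\partial X$ with non-zero degree. It then applies the classification theorem of Chodosh, Li, and Liokumovich \cite{CLL}. Most of the difficulty lies in that theorem, which rests on further minimal hypersurface and $\mu$-bubble constructions, filling and width estimates, and the theory of virtually free groups. Results of Sjerve, Freedman, Milnor, and Stallings complete the argument.

We keep only Stallings' characterization of Euclidean space, and replace the rest by a direct proof of one inequality.

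\begin{mainthm}\label{B}
Let $X$ be a compact 5-manifold whose boundary $N$ is connected and spin, and whose universal cover of the boundary satisfies $H^2(\tN;\bR)=0$. If the interior of $X$ admits a complete Riemannian metric of uniformly positive scalar curvature, then
\[
\chi(N)\le \frac{2}{|\pi_1(N)|},
\]
where the right side is $0$ if $\pi_1(N)$ is infinite.
\end{mainthm}

In Theorem \ref{A} the boundary has $\chi(N)=2$, so the inequality says that it is simply connected. The main outside ingredients of Theorem \ref{B} are Atiyah's $L^2$ formula for the Euler characteristic, the Lichnerowicz formula, and the local index theorem.

\begin{remark}
The proof of Theorem \ref{A} only needs $\pi_3(X,\partial X)$ to be a torsion group, and it only needs the curvature bound outside a compact set.
\end{remark}

\subsection{Closed manifolds and exact 2-forms}
Our starting point is a method of Gromov \cite{GrK}, \cite[Section 2.7]{GrF}; see also Hanke--Schick \cite{HS}. Suppose a closed 2-form $\omega$ on a closed spin 4-manifold $N$ becomes exact on $\tN$. For every real $t$, one can then twist the Dirac operator of $\tN$ by a line bundle with curvature $-it\omega$. The $L^2$-index is a constant plus $\frac{t^2}{8\pi^2}\int_N\omega\wedge\omega$, while positive scalar curvature forces it to vanish for small $t$. As Bei and Cecchini \cite{BC} observe, this obstruction applies whenever $H^2(N;\bR)\neq0$ and $H^2(\tN;\bR)=0$.

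A homology sphere has no such class. However, Gromov's argument still works if $\omega$ is replaced by a bounded \emph{random} form on $\tN$ whose \emph{law} is invariant under deck transformations. Proposition \ref{random} produces such a form from any non-zero $L^2$-harmonic 2-form. This is the new step, and we have not found it in the literature. Its proof combines the Kakutani--Shepp criterion \cite{Ka,Sh} with the pigeonhole idea behind Beck's partial colouring method \cite{Be}: subtract two samples that look alike.

The other devices are known. Averaged traces go back to Atiyah \cite{At}, Connes \cite{Co}, and Roe \cite{Roe}. To confine the argument to a compact part of $M$, we use the relative index construction of Gromov--Lawson \cite{GL}, with a potential as in Cecchini \cite{Ce} and Zeidler \cite{Ze}. Much more general obstructions to positive scalar curvature on closed manifolds were recently obtained by OpenAI \cite{OA} and by Ma, Wang, Xie, Yu, and Zhu \cite{MWXYZ}, through nonlinear deformations of the metric. We do not use them.

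\bigskip
Section \ref{prelims} states the classical results we need, constructs the random form, and proves a vanishing lemma. Section \ref{proofs} proves Theorems \ref{A} and \ref{B}.

\section{Preliminaries}\label{prelims}

\subsection{Algebraic Topology}
We begin with the boundary in Theorem \ref{A}.

\begin{lemma}\label{boundary}
Let $X$ be a compact, contractible 5-manifold with $\pi_3(X,\partial X)=0$. Then $N=\partial X$ is connected and spin, $\chi(N)=2$, and $H^2(\tN;\bR)=0$.
\end{lemma}

\begin{proof}
The homology sequence of the pair and Lefschetz duality give $\widetilde H_k(N)\cong H_{k+1}(X,N)\cong H^{4-k}(X)$, so $N$ has the integral homology of $\bS^4$. Hence $N$ is connected, $\chi(N)=2$, and $w_1(N)=w_2(N)=0$. The homotopy sequence gives $\pi_2(N)\cong\pi_3(X,N)=0$. By the Hurewicz theorem, $H^2(\tN;\bR)\cong\operatorname{Hom}(\pi_2(N),\bR)=0$.
\end{proof}

\begin{theorem}[Stallings {\cite[\S5]{St}}]\label{stallings}
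A contractible, smooth open manifold of dimension $n\ge5$ that is simply connected at infinity is diffeomorphic to $\bR^n$.
\end{theorem}

\subsection{Harmonic Forms}
For the rest of this section, $N$ is a closed, oriented Riemannian 4-manifold, $\Gamma=\pi_1(N)$, and $F\subset\tN$ is a fundamental domain.

\begin{theorem}[Atiyah \cite{At}]\label{atiyah}
Let $\Pi_k$ be the orthogonal projection onto the closed and coclosed $L^2$ $k$-forms on $\tN$, and let $b_k=\int_F\tr\Pi_k(x,x)\,dx\ge0$. Then $\chi(N)=\sum_k(-1)^kb_k$.
\end{theorem}

Let $\cH$ be the space of smooth, closed, self-dual 2-forms on $\tN$, with the $C^\infty_{\rm loc}$ topology. These forms are harmonic and $N$ is compact, so interior elliptic estimates give
\begin{equation}\label{elliptic}
|\nabla^k\beta(x)|\le C_k\|\beta\|_{L^2(B(x,1))}\qquad(\beta\in\cH,\ x\in\tN,\ k\ge0).
\end{equation}

\begin{deff}
A random smooth form $\eta$ on $\tN$ is \emph{stationary} if $\gamma^*\eta$ has the same law as $\eta$ for every $\gamma\in\Gamma$. It is \emph{bounded} if each $|\nabla^k\eta|$ is almost surely bounded on $\tN$ by a non-random constant.
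\end{deff}

We need one fact from measure theory \cite{Ka}. The Hellinger integral $\int\sqrt{d\mu\,d\nu}$ of two probability measures vanishes exactly when they are mutually singular, and it is multiplicative under countable products. (To pass from finite to infinite products, apply bounded martingale convergence to the densities with respect to $\mu+\nu$.)

\begin{prop}\label{random}
If $\cH$ contains a non-zero $L^2$ form $\omega$, then there is a bounded, stationary random form $\eta\in\cH$ that is not almost surely zero.
\end{prop}

\begin{proof}
For $\beta\in\cH$, write $m_\beta(x)=\sup_{B(x,1)}|\beta|$. There is an $n$ such that every ball $B(x,3)$ is covered by $n$ unit balls $B(x_i,1)$. By \eqref{elliptic}, $|\nabla\beta|\le C\sum_i m_\beta(x_i)$ on $B(x,2)$. Let $P\subset\tN$ be the preimage of a finite $\epsilon$-dense subset of $N$, where $\epsilon=\min\{1,1/(2Cn)\}$. Joining each point of $B(x,1)$ to a nearest point of $P$ gives
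\begin{equation}\label{net}
m_\beta(x)\le\sup_P|\beta|+\frac1{2n}\sum_{i=1}^n m_\beta(x_i).
\end{equation}
Fix a smooth radial function $\varphi\ge0$, supported in the unit ball of $\bR^6$, with $\int\varphi^2=1$. By \eqref{elliptic}, $\sum_{p\in P}|\omega(p)|^2$ is finite, so we may rescale $\omega$ to arrange
\begin{equation}\label{small}
2\|\nabla\varphi\|_{L^2}^2\sum_{p\in P}|\omega(p)|^2<1.
\end{equation}

\smallskip\noindent\textsc{Construction.}
Take independent uniform signs $\xi_\gamma=\pm1$ for $\gamma\in\Gamma$, and set
\[
W=W_\xi=\sum_{\gamma\in\Gamma}\xi_\gamma\,\gamma^*\omega .
\]
For each compact $K$ we have $\sum_\gamma\|\gamma^*\omega\|_{L^2(K)}^2\le C_K\|\omega\|_{L^2}^2$. The series therefore converges in $L^2(K)$, both almost surely and in mean square. By \eqref{elliptic}, $W$ is a stationary random element of $\cH$ with $\sup_x\bE\,m_W(x)<\infty$.

Now observe $W$ on $P$ with bounded noise. Let $u_p\in\Lambda^2T_p^*\tN\cong\bR^6$, for $p\in P$, have density $\varphi^2$ and be independent of each other and of $\xi$. Put
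\[
Y=(W(p)+u_p)_{p\in P}.
\]
Let $W'$ be a conditionally independent copy of $W$ given $Y$, and define
\[
\eta=W-W'\in\cH.
\]
The law of $(W,Y)$ is $\Gamma$-invariant. By uniqueness of conditional distributions, so is the law of $(W,W')$. Thus $\eta$ is stationary.

\smallskip\noindent\textsc{The form is bounded.}
The pairs $(W,Y)$ and $(W',Y)$ have the same law, so both $W(p)$ and $W'(p)$ lie within distance $1$ of $Y_p$. Hence $\sup_P|\eta|\le2$, and \eqref{net} gives
\[
m_\eta(x)-4\le\frac1{2n}\sum_{i=1}^n\bigl(m_\eta(x_i)-4\bigr).
\]
The finite number $A=\sup_x\bE\,(m_\eta(x)-4)_+$ therefore satisfies $A\le A/2$, so $A=0$. Thus $|\eta|\le4$ almost surely, and \eqref{elliptic} bounds all derivatives.

\smallskip\noindent\textsc{The form is non-zero.}
Suppose $W=W'$ almost surely. Then the conditional law of $W$ given $Y$ is a point mass, so $W=\Psi(Y)$ almost surely for some measurable $\Psi$. Let $\nu_\xi$ be the law of $Y$ when $\xi$ is held fixed. For almost every $\xi$, this measure is concentrated on $\Psi^{-1}(W_\xi)$.

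Let $\xi^*$ be $\xi$ with the sign at the identity of $\Gamma$ reversed. This operation preserves the law of $\xi$, and $W_\xi-W_{\xi^*}=\pm2\omega\ne0$. Hence $\nu_\xi$ and $\nu_{\xi^*}$ are mutually singular for almost every $\xi$.

On the other hand, they are product measures whose factors at $p$ differ by translation by $v=\pm2\omega(p)$. These factors have Hellinger integral
\[
\int\varphi(z)\varphi(z-v)\,dz=1-\frac12\int\bigl(\varphi(z)-\varphi(z-v)\bigr)^2dz\ge1-2\|\nabla\varphi\|_{L^2}^2|\omega(p)|^2 .
\]
By \eqref{small}, the product over $p$ is positive. This is a contradiction.
\end{proof}

\subsection{Dirac Operators}\label{dirac}
Assume now that $N$ is spin and $H^2(\tN;\bR)=0$. Give $Z=N\times T^2$ a spin structure and any Riemannian metric, with scalar curvature $R$. Let $S$ be the spinor bundle and $\tau$ its chirality involution. Let $E=E^+\oplus E^-$ be a sum of two Hermitian line bundles with unitary connections. Grade $S\otimes E$ by the total grading, write $\str$ for the supertrace, and let $\Phi$ be a smooth, odd, self-adjoint endomorphism of $S\otimes E$. Lift all of this to $\tZ=\tN\times T^2$.

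A closed 2-form $\beta$ on $\tN$ has a primitive $\alpha$, which we pull back to $\tZ$. Let $D_\beta$ be the Dirac operator on $S\otimes E$ twisted by the connection $d-i\alpha$, and put
\[
B_\beta=D_\beta+\Phi .
\]
This operator is odd, and it is essentially self-adjoint because $\tZ$ is complete \cite{Ch}. As $\tN$ is simply connected, another choice of $\alpha$ only conjugates $B_\beta$ by a function with values in $U(1)$. The Lichnerowicz formula gives
\begin{equation}\label{lich}
D_\beta^2\ge\tfrac14R-C\bigl(|F^E|+|\beta|\bigr)
\end{equation}
on compactly supported sections, where $F^E$ is the curvature of $E$ and $C$ is universal.

We use three standard facts about $B=B_\beta$. Suppose that each $|\nabla^k\beta|$ is bounded. The constants below depend on these bounds, but not otherwise on $\beta$, and not on the points $x,y$.
\begin{itemize}
\item[(a)] For a Schwartz function $f$, the operator $f(B)$ has a smooth kernel, and
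\[
|f(B)(x,y)|\le C\sup_{\lambda\in\operatorname{spec}B}(1+\lambda^2)^4|f(\lambda)|.
\]
\item[(b)] As $s\to0$, we have $e^{-sB^2}(x,x)=\sum_{j=0}^3s^{j-3}a_j(x)+O(s)$, where $a_j(x)$ is determined naturally by the germ of $B$ at $x$.
\item[(c)] If $\Phi$ vanishes near $x$, then $\str a_j(x)=0$ for $j<3$, and $\str a_3\,d\mathrm{vol}$ is the degree six part of $\widehat A(Z)\,(\ch E^+-\ch E^-)\,e^{\beta/2\pi}$ at $x$.
\end{itemize}
The estimates are uniform because, on small balls, we may choose the radial primitive of $\beta$, and then $B$ has uniformly $C^\infty$-bounded coefficients. Fact (a) follows from the elliptic estimate and the embedding $H^4\subset C^0$. Fact (b) follows from the closed case \cite[Theorem 2.30]{BGV} by finite propagation speed; see \cite[\S2]{Roe}. Fact (c) is the local index theorem \cite[Theorem 4.1]{BGV}.

The next lemma is the McKean--Singer argument with an expectation inserted.

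\begin{lemma}\label{vanishing}
Let $\beta$ be a bounded, stationary random closed 2-form on $\tN$, and let $Q=F\times T^2$. If $B_\beta^2\ge\frac12$ almost surely, then for every $s>0$,
\[
I(s):=\bE\int_Q\str e^{-sB_\beta^2}(x,x)\,dx=0 .
\]
\end{lemma}

\begin{proof}
Let $T=B_\beta e^{-sB_\beta^2/2}$. Changing $\alpha$ multiplies $T(x,y)$ and $T(y,x)$ by inverse phases. So $\str(T(x,y)T(y,x))$, like the integrand of $I$, depends only on $\beta$.\footnote{These quantities are continuous, hence measurable, in $\beta$. If $\beta_j\to\beta$ in $C^\infty_{\rm loc}$, the open mapping theorem gives convergent primitives. The operators then converge on a common core, hence in the strong resolvent sense, and the kernels converge by local elliptic estimates.} By stationarity,
\[
k(x,y)=\bE\str\bigl(T(x,y)T(y,x)\bigr)
\]
is invariant under the diagonal action of $\Gamma$. Since $T$ is odd, $k(y,x)=-k(x,y)$. Moreover, $k$ is integrable on $Q\times\tZ$, because $\int|T(x,y)|^2dy=\tr T^2(x,x)$ is bounded by (a). Both $Q\times\tZ$ and $\tZ\times Q$ are fundamental domains for the diagonal action, so
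\[
\int_{Q\times\tZ}k=\int_{\tZ\times Q}k=-\int_{Q\times\tZ}k .
\]
By (a) we may differentiate under the integral, and we obtain $I'(s)=-\int_{Q\times\tZ}k=0$. Finally, (a) and the spectral gap give $I(s)\to0$ as $s\to\infty$.
\end{proof}

\section{Proofs of Main Results}\label{proofs}

\begin{proof}[Proof of Theorem \ref{B}]
Suppose $\chi(N)>2/|\Gamma|$, where $\Gamma=\pi_1(N)$, and fix any metric $h$ on $N$. Closed 0-forms are constant, so $b_0=b_4=1/|\Gamma|$ in Theorem \ref{atiyah}, and therefore $b_2>0$. Thus $\tN$ has a non-zero closed and coclosed $L^2$ 2-form. Its self-dual and anti-self-dual parts are closed. After reversing the orientation if necessary, $\cH$ contains a non-zero $L^2$ form. Let $\eta$ be the random form given by Proposition \ref{random}.

\smallskip\noindent\textsc{Step 1: Closing up the end.}
Let $g$ be the given metric on the interior $M$, scaled so that $R_g\ge8$. Identify a collar neighborhood of infinity in $M$ with $N\times(0,1)\subset N\times\bS^1$, where $\bS^1=\bR/\bZ$ has coordinate $r$ and $r\to1$ at infinity. We will find a metric $g'$ on $N\times\bS^1$, a closed interval $J\subset(0,1)$, and a smooth function $\psi$ vanishing near $N\times J$, such that
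\begin{equation}\label{potential}
\tfrac14R_{g'}+\psi^2-|d\psi|\ge1\qquad\text{on }N\times\bS^1 .
\end{equation}

Since $g$ is complete, smoothing a multiple of a distance function gives a smooth $\rho:M\to\bR$ with $|d\rho|\le1$ and $\rho\to+\infty$ at infinity. Subtract a constant so that $\rho<0$ outside the collar. Choose $J$ and a number $q$ with $3<\rho<q$ on $N\times J$. The set $V=\{0\le\rho\le q+3\}$ is a compact subset of the collar. Let $g'$ be any metric on $N\times\bS^1$ that agrees with $g$ near $V$, and choose $\Lambda>0$ with $\Lambda^2+\frac14\min R_{g'}\ge1$.

As $\arctan\Lambda<2$, there is a smooth $\zeta:\bR\to[0,\arctan\Lambda]$ with $|\zeta'|\le1$ that vanishes on $[3,q]$ and equals $\arctan\Lambda$ outside $(1,q+2)$. Define $\psi=\tan\zeta(\rho)$ on $V$ and $\psi=\Lambda$ elsewhere. On $V$, inequality \eqref{potential} holds because $|d\psi|\le1+\psi^2$ and $R_{g'}\ge8$. Off $V$, it holds by the choice of $\Lambda$.

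\smallskip\noindent\textsc{Step 2: An invertible operator.}
Give $Z=(N\times\bS^1)\times\bS^1=N\times T^2$ the metric $g'+\ell^2d\theta^2$, where $\ell$ will be large. Fix a closed disk $\Delta\subset J\times\bS^1$. Pull back a degree one Hermitian line bundle with connection from $\bS^2$, by a degree one map $T^2\to\bS^2$ that is constant outside $\Delta$. The resulting bundle $L$ has a parallel unit section outside $\Delta$. Its Chern form $c$ satisfies $\int_{T^2}c=1$. Since $c$ is a fixed function times $dr\wedge d\theta$, its norm on $Z$ is $O(1/\ell)$.

Let $E^+$ be the pullback of $L$ to $Z$, and let $E^-$ be trivial. Over $U=N\times(T^2\setminus\Delta)$, exchanging $E^+$ and $E^-$ defines a parallel self-adjoint involution $\sigma$ of $E$. Since $\psi$ vanishes near $N\times\Delta$, the endomorphism
\[
\Phi=\psi\,\tau\otimes\sigma
\]
extends smoothly by zero to $Z$. It is odd and self-adjoint, so Section \ref{dirac} applies. The Dirac operator anticommutes with $\tau\otimes\sigma$. Hence, for $t\ge0$, inequalities \eqref{lich} and \eqref{potential} give
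\[
B_{t\eta}^2=D_{t\eta}^2+d\psi\cdot(\tau\otimes\sigma)+\psi^2\ \ge\ 1-C'(\ell^{-1}+t).
\]
Here the dot is Clifford multiplication, and $C'$ is non-random because $\eta$ is bounded. It does not depend on $\ell$ or $t$. Fix $\ell$ large and $t_0>0$ small, so that $B_{t\eta}^2\ge\frac12$ almost surely for $0\le t\le t_0$.

\smallskip\noindent\textsc{Step 3: The index.}
We claim that, uniformly as $s\to0$,
\begin{equation}\label{density}
\str e^{-sB_{t\eta}^2}(x,x)\,d\mathrm{vol}\ \longrightarrow\ c\wedge\Bigl(\widehat A_1+\frac{t^2}{8\pi^2}\,\eta\wedge\eta\Bigr),
\end{equation}
where $\widehat A_1$ is the degree four part of $\widehat A(Z)$. Over the interior of $\{\psi=0\}$, this follows from (b) and (c), since $\ch E^+-\ch E^-=e^c-1=c$. Over $U$, the odd involution $1\otimes\sigma$ commutes with $B_{t\eta}$, and hence with each $a_j$. So every $\str a_j$ vanishes there, as does $c$. These two open sets cover $Z$, which proves the claim.

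Now apply Lemma \ref{vanishing} to $\beta=t\eta$ and let $s\to0$. By \eqref{density},
\[
0=\int_Zc\wedge\widehat A_1+\frac{t^2}{8\pi^2}\,\bE\int_F\eta\wedge\eta\qquad(0\le t\le t_0).
\]
The first term is independent of $t$, so $\bE\int_F\eta\wedge\eta=0$. But $\eta$ is self-dual for $h$, which means $\eta\wedge\eta=|\eta|_h^2\,d\mathrm{vol}_h$. By stationarity, $\eta=0$ almost surely, contradicting Proposition \ref{random}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
By Lemma \ref{boundary}, Theorem \ref{B} applies to $N=\partial X$ and gives $2\le2/|\pi_1(N)|$. Thus $N$ is simply connected. The collars $N\times(r,1)$ are arbitrarily small neighborhoods of infinity in $M$, so $M$ is simply connected at infinity. It is also contractible, being homotopy equivalent to $X$. By Theorem \ref{stallings}, $M$ is diffeomorphic to $\bR^5$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{At} M. F. Atiyah, \emph{Elliptic operators, discrete groups and von Neumann algebras}, Ast\'erisque 32--33 (1976), 43--72.
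\bibitem{Be} J. Beck, \emph{Roth's estimate of the discrepancy of integer sequences is nearly sharp}, Combinatorica 1 (1981), 319--325.
\bibitem{BC} F. Bei and S. Cecchini, \emph{Geometric rigidity via almost-harmonic twisted spinors}, arXiv:2606.19567.
\bibitem{BGV} N. Berline, E. Getzler, and M. Vergne, \emph{Heat Kernels and Dirac Operators}, Springer, 1992.
\bibitem{Ce} S. Cecchini, \emph{A long neck principle for Riemannian spin manifolds with positive scalar curvature}, Geom. Funct. Anal. 30 (2020), 1183--1223.
\bibitem{CWY} S. Chang, S. Weinberger, and G. Yu, \emph{Taming 3-manifolds using scalar curvature}, Geom. Dedicata 148 (2010), 3--14.
\bibitem{Ch} P. R. Chernoff, \emph{Essential self-adjointness of powers of generators of hyperbolic equations}, J. Funct. Anal. 12 (1973), 401--414.
\bibitem{CLL} O. Chodosh, C. Li, and Y. Liokumovich, \emph{Classifying sufficiently connected PSC manifolds in 4 and 5 dimensions}, Geom. Topol. 27 (2023), 1635--1655.
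\bibitem{CMM} O. Chodosh, D. M\'aximo, and A. Mukherjee, \emph{Complete Riemannian 4-manifolds with uniformly positive scalar curvature}, arXiv:2407.05574.
\bibitem{Co} A. Connes, \emph{Sur la th\'eorie non commutative de l'int\'egration}, Lecture Notes in Math. 725, Springer, 1979, 19--143.
\bibitem{GrK} M. Gromov, \emph{K\"ahler hyperbolicity and $L_2$-Hodge theory}, J. Differential Geom. 33 (1991), 263--292.
\bibitem{GrF} M. Gromov, \emph{Four lectures on scalar curvature}, arXiv:1908.10612.
\bibitem{GL} M. Gromov and H. B. Lawson, \emph{Positive scalar curvature and the Dirac operator on complete Riemannian manifolds}, Publ. Math. IH\'ES 58 (1983), 83--196.
\bibitem{HS} B. Hanke and T. Schick, \emph{The strong Novikov conjecture for low degree cohomology}, Geom. Dedicata 135 (2008), 119--127.
\bibitem{Ka} S. Kakutani, \emph{On equivalence of infinite product measures}, Ann. of Math. 49 (1948), 214--224.
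\bibitem{MWXYZ} Q. Ma, J. Wang, Z. Xie, G. Yu, and B. Zhu, \emph{Positive scalar curvature and higher $\widehat A$-genera}, arXiv:2612.11678.
\bibitem{OA} OpenAI, \emph{Positive scalar curvature forces rational inessentiality}, preprint, 2026, \url{github.com/openai/math}.
\bibitem{Roe} J. Roe, \emph{An index theorem on open manifolds. I}, J. Differential Geom. 27 (1988), 87--113.
\bibitem{Sh} L. A. Shepp, \emph{Distinguishing a sequence of random variables from a translate of itself}, Ann. Math. Statist. 36 (1965), 1107--1112.
\bibitem{St} J. Stallings, \emph{The piecewise-linear structure of Euclidean space}, Proc. Cambridge Philos. Soc. 58 (1962), 481--488.
\bibitem{Sw} P. Sweeney Jr., \emph{Positive curvature conditions on contractible manifolds}, arXiv:2507.15719.
\bibitem{Ze} R. Zeidler, \emph{Band width estimates via the Dirac operator}, J. Differential Geom. 122 (2022), 155--183.
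\end{thebibliography}

\end{document}
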